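\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\ga}{\mathfrak a}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\begin{document}
\title{A short proof of the stratification theorem\\ for quantum solvable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hd{Introduction.}
Quantum matrices, quantum Weyl algebras and the algebras $U_q(\mathfrak n^+)$ are iterated skew polynomial rings, and their prime spectra look alike. The spectrum falls into finitely many locally closed pieces. On each piece the algebra becomes, after localization, a factor of an algebra of twisted Laurent polynomials. Goodearl's survey [G] asked for axioms that explain the common features of these examples. Panov proposed the class of quantum solvable algebras with Conditions Q1--Q4 and proved the stratification theorem for it ([P2], Theorem 3.4).

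His proof is the only one known to us in this generality; the sequel [P3] recalls the construction and refers back to [P2]. The method of deleting derivations of Cauchon [C], extended by Haynal [Ha], gives results of the same kind. It requires local nilpotence of the skew derivations, which Q1--Q4 do not provide. The papers [P1] and [J] need no local nilpotence, but treat the zero ideal.

We give a shorter proof of Panov's theorem. The original proof has two parts, and we simplify both.

The first part shows that the Weyl algebra does not embed in the skew field of a prime factor. For this, [P2] proves that almost all specializations of an $H$-stable prime factor are semiprime. That takes an induction along the tower of extensions, with the classification of primes in skew polynomial rings, discriminants and Goldie quotient rings. Semiprimeness turns out to be unnecessary. It is enough that multiplication by one element stays injective, and generic freeness gives this at once (Proposition 2.2).

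The second part constructs the strata. In [P2] the algebra passes through a chain of factors and localizations. At every step one proves an Ore condition, replaces all remaining generators, checks their relations and keeps track of minimal primes. We leave the algebra unchanged. We split a set of primes according to whether they contain a certain element, and we compute in the product of their skew fields. Each step involves one generator (Lemma 3.3), and the Ore condition is read off from the final result (Theorem 3.4). The statements of [P2] on skew fields and on specializations follow in a few lines (Corollary 3.5, Theorem 3.6).

Several ideas are borrowed. Panov [P1] excluded the relation $ab-ba=1$ in the case of the zero ideal by specializing it, after clearing denominators as in [AD]. Corollary 2.3 and the use of polynomials in $\Ad_t$ to correct a generator also come from [P1]. The alternative ``kill an element or invert it'' is used in [P2] and [C]. Enlarging a quantum torus by one generator at a time is also the approach of Jordan [J]. Lemma 2.1 is the classical generic freeness argument (compare [D], 2.6.3). All these steps are proved below. Apart from textbook facts we quote one result, the complete primeness theorem of Goodearl and Letzter [GL], which [P2] also takes as its starting point.

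\section{Definitions and conditions}

Let $C$ be a commutative Noetherian domain of characteristic zero, $C^*$ its group of units and $F=\Fract(C)$. Let $(q_{ij})$ be a square matrix of size $n+m$ over $C^*$ with $q_{ij}q_{ji}=q_{ii}=1$.

\hd{Definition 1.1.}
A $C$-algebra $R$ with generators $x_1,\ldots,x_n,x_{n+1}^{\pm1},\ldots,x_{n+m}^{\pm1}$ is {\it quantum solvable} if the ordered monomials $x_1^{a_1}\cdots x_{n+m}^{a_{n+m}}$, $a\in\N^n\times\Z^m$, form a $C$-basis and
$$x_ix_j=q_{ij}x_jx_i+r_{ij}\qquad(i<j),$$
where $r_{ij}=0$ for $j>n$ and $r_{ij}\in R_{i+1}$ otherwise. Here $R_i$, $1\le i\le n+1$, is the subalgebra generated by $x_i,\ldots,x_n$ and $x_{n+1}^{\pm1},\ldots,x_{n+m}^{\pm1}$. For $n=0$ one gets an {\it algebra of twisted Laurent polynomials}.

\medskip
The ring $R=R_1$ is Noetherian, and $R_i=R_{i+1}[x_i;\tau_i,\delta_i]$ with $\tau_i(x_j)=q_{ij}x_j$. Thus
$$x_ia=\tau_i(a)x_i+\delta_i(a),\qquad \delta_i(a)\in R_{i+1}\qquad(a\in R_{i+1}).\eqno(1.1)$$
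Throughout the paper $R$ satisfies the four conditions of [P2].

\hd{Condition Q1.} $\delta_i\tau_i=q_i\tau_i\delta_i$ for some $q_i\in C^*$.

\hd{Condition Q2.} The group $\Gamma\subset C^*$ generated by all $q_{ij}$ and $q_i$ is torsionfree.

\hd{Condition Q3.} Each $\tau_i$ extends to an automorphism of $R$ that multiplies every generator by an element of $\Gamma$. These extensions generate a group $H$.

\hd{Condition Q4.} There is a dense set $\Omega\subset\Spec(C)$ such that, for $E\in\Omega$, the ring $R/RE$ has characteristic zero and is a finite module over its center.

\hd{Remark.}
We have made two conventions of [P2] explicit. First, $\Gamma$ contains the commutation constants of the invertible generators, as in [P3]. Second, the specializations in Q4 have characteristic zero. This is automatic when $\mathbb Q\subset C$, and it is used in the proof of ([P2], Proposition 2.9). Without it the Weyl algebra over $\Z$ would be a counterexample to the theorem.

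\hd{Notation 1.2.}
Let $\Gamma_0\subset\Gamma$ be generated by the $q_{ij}$. Elements $a,b$ {\it $q$-commute} if $ab=\gamma ba$ with $\gamma\in\Gamma_0$. An element $a\in R$, possibly zero, is a {\it weight vector} if $h(a)\in\Gamma a$ for all $h\in H$. For a weight vector $a\in R_{i+1}$ we have $\tau_i(a)\in\Gamma_0a$, because this holds for the basis monomials of $R_{i+1}$. We write $\Spec_0(R)$ for the set of primes $I$ with $I\cap C=0$, and $\Ad_t(a)=tat^{-1}$. A subscript $c\in C$ denotes localization at the powers of $c$.

\medskip
We quote the following case of ([GL], Theorem 2.3). {\it Let
$$A=F[z_1][z_2;\sigma_2,\partial_2]\cdots[z_l;\sigma_l,\partial_l]$$
be an iterated skew polynomial algebra over a field $F$ of characteristic zero, with $F$-linear $\sigma_i,\partial_i$. Suppose that $\sigma_i(z_j)=p_{ij}z_j$ for $j<i$, that $\partial_i\sigma_i=p_i\sigma_i\partial_i$, and that all $p_{ij},p_i$ lie in a torsionfree subgroup of $F^*$. Then every prime factor of $A$ is a domain.}

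\hd{Proposition 1.3.}
If $I\in\Spec_0(R)$, then $R/I$ is a domain.

\hd{Proof.}
It suffices to show that $R\otimes_CF$ is a localization of such an algebra $A$. For $m=0$ it is one itself. In general, put $w=x_{n+1}\cdots x_{n+m}$ and let $A_{n+1}$ be the $F$-algebra generated by $x_{n+1},\ldots,x_{n+m}$. Suppose that $A_{i+1}$ is constructed and $R_{i+1}\otimes F=A_{i+1}[w^{-1}]$. For large $d$ the map $\partial=w^d\delta_i$ sends the generators of $A_{i+1}$ into $A_{i+1}$. Adjoining $z=w^dx_i$, we get $A_i=A_{i+1}[z;\sigma,\partial]$, where $\sigma=\Ad_w^d\tau_i$ is diagonal on $R$ with eigenvalues in $\Gamma$. If $\sigma(z)=\gamma z$, then $\partial(a)=za-\sigma(a)z$ gives $\sigma\partial=\gamma\partial\sigma$. Take $A=A_1$. $\Box$

\section{The pure quantum property of prime factors}

A Noetherian domain is called {\it pure quantum} if its skew field of fractions contains no elements $a,b$ with $ab-ba=1$. In this section we prove that $R/I$ is pure quantum for every $I\in\Spec_0(R)$. This is the only place where Q4 is used.

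\hd{Lemma 2.1.}
For every left ideal $L$ of $R$ there is a nonzero $c\in C$ such that $(R/L)_c$ is a free $C_c$-module.

\hd{Proof.}
Let $z_1,\ldots,z_l$ be the list $x_1,\ldots,x_{n+m},x_{n+1}^{-1},\ldots,x_{n+m}^{-1}$. The ordered monomials $z^\alpha$, $\alpha\in\N^l$, span $R$. Well-order $\N^l$ lexicographically and let $R_{<\alpha}$ be the span of the $z^\beta$ with $\beta<\alpha$. With $e_j$ the standard basis vectors, we have
$$z_jz^\alpha\in C^*z^{\alpha+e_j}+R_{<\alpha+e_j}.\eqno(2.1)$$
Indeed, this is clear for the generators and monomials of $R_{n+1}$. It passes from $R_{i+1}$ to $R_i$, since the case $j=i$ is trivial and (1.1) gives $z_jx_i^a\in C^*x_i^az_j+\sum_{b<a}x_i^bR_{i+1}$ for $j>i$.

Consider the ideals $\ga_\alpha=\{c\in C: cz^\alpha\in R_{<\alpha}+L\}$. By (2.1), $\ga_\alpha\subset\ga_{\alpha+e_j}$. By Dickson's lemma, the set $\{\alpha:\ga_\alpha\ne0\}$ has finitely many minimal elements for the componentwise order. Hence some $c\ne0$ lies in all nonzero $\ga_\alpha$. The monomials $z^\alpha$ with $\ga_\alpha=0$ span $(R/L)_c$, since every other monomial is there a combination of smaller ones. They are independent, since the leading coefficient of a relation over $C$ lies in the corresponding $\ga_\alpha$. $\Box$

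\hd{Proposition 2.2.}
For every $I\in\Spec_0(R)$ the domain $B=R/I$ is pure quantum.

\hd{Proof.}
Suppose that $ab-ba=1$ in $\Fract(B)$. Choose nonzero $s,t\in B$ such that $a_1=sa$, $b_1=sb$, $a_2=at$, $b_2=bt$ lie in $B$. Then
$$a_1t=sa_2,\qquad b_1t=sb_2,\qquad a_1b_2-b_1a_2=st.\eqno(2.2)$$
By Lemma 2.1, there is a nonzero $c\in C$ such that $B_c$ and $(B/Bst)_c$ are free over $C_c$. We have $B_c\neq0$, and the exact sequence of $C_c$-modules
$$0\longrightarrow B_c\xrightarrow{\ \cdot\,st\ }B_c\longrightarrow(B/Bst)_c\longrightarrow0$$
splits. Choose $E\in\Omega$ with $c\notin E$ and put $K=\Fract(C/E)$. It follows that the algebra $A=B\otimes_CK$ is nonzero and that right multiplication by $st$ is injective on $A$.

The $K$-algebra $A$ is finitely generated, and by Q4 it is finite over its center. So its center is a finitely generated $K$-algebra (the Artin--Tate lemma, [MR], 13.9.10). By Noether normalization, $A$ is finite over a central polynomial subalgebra $A_0$. Then
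$$A'=A\otimes_{A_0}\Fract(A_0)$$
is a nonzero finite-dimensional algebra over a field of characteristic zero. Right multiplication by $st$ remains injective on $A'$, so $s$ and $t$ are invertible in $A'$. By (2.2), the elements $a'=s^{-1}a_1=a_2t^{-1}$ and $b'=s^{-1}b_1=b_2t^{-1}$ satisfy $a'b'-b'a'=1$. Taking traces in the regular representation, we get $\dim A'=0$, a contradiction. $\Box$

\hd{Corollary 2.3.}
Let $I\in\Spec_0(R)$, $\lambda\in C^*$ and $t,y\in\Fract(R/I)$, $t\ne0$. If $(\Ad_t-\lambda)^2y=0$, then $\Ad_t(y)=\lambda y$.

\hd{Proof.}
Suppose that $u=\Ad_t(y)-\lambda y$ is nonzero. Since $\Ad_t(u)=\lambda u$, the element $v=\lambda u^{-1}y$ satisfies $\Ad_t(v)=v+1$. This means $t(vt^{-1})-(vt^{-1})t=1$, contrary to Proposition 2.2. $\Box$

\section{Construction of the stratification}

We obtain the strata by splitting the spectrum in two, once for each of the generators $x_n,\ldots,x_1$.

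\hd{Notation 3.1.}
Let $N\subset C$ be the multiplicative set generated by the nonzero differences of elements of $\Gamma$, and put $C'=CN^{-1}$. For finite subsets $Z,Y$ of $R$ put
$$V(Z,Y)=\{I\in\Spec(R):Z\subset I,\ Y\cap I=\emptyset\},$$
$$X(Z,Y)=V(Z,Y)\cap\Spec_0(R),\qquad D(Z,Y)=\prod_{I\in X(Z,Y)}\Fract(R/I).$$
An empty product is the zero ring. We keep the same letters for elements of $R$ and for their images in the $F$-algebra $D(Z,Y)$. The elements of
$$G=Y\cup\{x_{n+1},\ldots,x_{n+m}\}$$
are invertible in $D(Z,Y)$. Let $T(Z,Y)$ be the $C'$-subalgebra generated by them and their inverses.

\hd{Definition 3.2.}
A {\it cell of level $i$} is a pair $(Z,Y)$ of finite sets of weight vectors of $R_i$ such that\\
a) the elements of $G$ pairwise $q$-commute in $D(Z,Y)$;\\
b) the image of $R_i$ in $D(Z,Y)$ lies in $T(Z,Y)$.

\hd{Lemma 3.3.}
Let $(Z,Y)$ be a cell of level $i+1$. There is a weight vector $b\in R_i$ such that $(Z\cup\{b\},Y)$ and $(Z,Y\cup\{b\})$ are cells of level $i$. If $Y=\emptyset$, one can take $b=x_i$.

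\hd{Proof.}
Write $x=x_i$, $D=D(Z,Y)$, $T=T(Z,Y)$. By a), the operators $\Ad_t$, $t\in G$, commute on $D$. The algebra $T$ is spanned by the Laurent monomials in $G$, which are eigenvectors of these operators with eigenvalues in $\Gamma_0$.

Let $t\in G$. It is a weight vector of $R_{i+1}$, so $\tau_i(t)=\lambda_t^{-1}t$ with $\lambda_t\in\Gamma_0$. By (1.1) and b),
$$(\Ad_t-\lambda_t)x=-\lambda_t\delta_i(t)t^{-1}\in T.\eqno(3.1)$$
Write this element as a combination of Laurent monomials. Let $f_t(\xi)=\prod(\xi-\mu)$, where $\mu$ runs over the $\Ad_t$-eigenvalues of these monomials other than $\lambda_t$. Then $(\Ad_t-\lambda_t)^2f_t(\Ad_t)x=0$. Put
$$y=\Big(\prod_{t\in G}f_t(\Ad_t)\Big)x\in D.$$
The operators commute, so $(\Ad_t-\lambda_t)^2y=0$ for all $t\in G$. Corollary 2.3, applied in each factor of $D$, gives
$$ty=\lambda_tyt\qquad(t\in G).\eqno(3.2)$$
By (3.1), $\Ad_t$ multiplies $x$ by $\lambda_t$ modulo the invariant submodule $T$. Hence
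$$y\in ex+T,\qquad e=\prod_{t\in G}f_t(\lambda_t)\in N.\eqno(3.3)$$

The element $y$ has the form $bs^{-1}$, where $b$ is a weight vector of $R_i$ and $s$ is a product of elements of $G$. Indeed, $x$ has this form, and the form is preserved by each factor $\Ad_t-\mu$:
$$(\Ad_t-\mu)(bs^{-1})=(\gamma tb-\mu bt)(st)^{-1},\qquad\mbox{where }\Ad_t(s^{-1})=\gamma s^{-1}.$$
By (3.2), $b=ys$ $q$-commutes in $D$ with every $t\in G$. By (3.3), $x\in bT+T$. Now project onto the two factors of
$$D=D(Z\cup\{b\},Y)\times D(Z,Y\cup\{b\}).$$
In the first $b$ vanishes, and in the second it is the new element of $G$. Since $x$ and $R_{i+1}$ generate $R_i$, both pairs satisfy a) and b) at level $i$.

If $Y=\emptyset$, then (3.1) is zero for all $t\in G$, and we take $f_t=1$ and $b=x$. $\Box$

\hd{Theorem 3.4.}
Let $R$ be a quantum solvable algebra with Conditions Q1--Q4. There is a set $\M$ of at most $2^n$ semiprime $H$-stable ideals, each having zero intersection with $C$, with the following properties.\\
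1) For each $P\in\M$ the ring $R/P$ has a denominator set $S_P$, generated by $k\le n$ pairwise $q$-commuting images of weight vectors, such that $(R/P)_{S_P}$ is a factor of an algebra of twisted Laurent polynomials.\\
2) For each $I\in\Spec_0(R)$ there is exactly one $P\in\M$ such that $P\subset I$ and $S_P\cap(I/P)=\emptyset$.

\hd{Proof.}
The pair $(\emptyset,\emptyset)$ is a cell of level $n+1$. Apply Lemma 3.3 for $i=n,\ldots,1$, taking $b=x_i$ whenever $Y=\emptyset$. We get $2^n$ cells of level $1$, which we call final. Their sets $V(Z,Y)$ are disjoint and cover $\Spec(R)$. Let $\M$ consist of the ideals
$$P=\bigcap_{I\in X(Z,Y)}I,$$
where $(Z,Y)$ is final and $X(Z,Y)\ne\emptyset$. Such an ideal is semiprime and meets $C$ in zero. It is $H$-stable, because $Z$ and $Y$ consist of weight vectors. It contains $Z$ and misses $Y$, so different cells give different ideals.

1) The ring $B=R/P$ is the image of $R$ in $D(Z,Y)$, and by b) it lies in $T(Z,Y)$. As $R$ is finitely generated, there is $c\in N$ such that $B$ lies in the $C_c$-span $\Lambda$ of the Laurent monomials in $G$. If $Y=\emptyset$, then $x_1,\ldots,x_n\in P$, and we take $c=1$.

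Let $S_P\subset B$ be generated by the $k=|Y|$ elements $cy$, $y\in Y$. They are invertible in the ring $\Lambda$. A high power of their product takes any given element of $\Lambda$ into $B$, whether we multiply on the left or on the right. Hence $S_P$ is a denominator set and $B_{S_P}=\Lambda$. By a), $\Lambda$ is a factor of an algebra of twisted Laurent polynomials over $C_c$ in $k+m$ variables. It is also a factor of such an algebra over $C$: add one central variable and send it to $c$.

2) The ideal $I$ lies in $X(Z,Y)$ for some final cell, and so contains the corresponding $P$. The elements $cy$ are nonzero in the domain $R/I$, so $S_P\cap(I/P)=\emptyset$. Conversely, if a prime $I$ contains $P\in\M$ and $S_P\cap(I/P)=\emptyset$, then $I\in V(Z,Y)$ for the cell of $P$. These sets are disjoint, so $P$ is unique. $\Box$

\hd{Remark.}
A final cell is given by a word of length $n$ in the letters $Z$ and $Y$. If the word has $k$ letters $Y$, they separate runs of $Z$ of lengths $i_1,\ldots,i_{k+1}\geq0$ with $k+i_1+\cdots+i_{k+1}=n$. This recovers the indexing of the ideals in [P2].

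\hd{Corollary 3.5.}
1) The nonempty sets $X(Z,Y)$ of the final cells form a partition of $\Spec_0(R)\cong\Spec(R\otimes_CF)$ into at most $2^n$ locally closed subsets.\\
2) For $I$ and $P$ as in Theorem 3.4, 2), the ring $(R/I)_{S_P}$ is a factor of an algebra of twisted Laurent polynomials.\\
3) $\Fract(R/I)$ is the skew field of fractions of an algebra of twisted Laurent polynomials over a field extension of $F$.

\hd{Proof.}
Statement 1) holds because $Y$ is finite. Statement 2) holds because $(R/P)_{S_P}$ maps onto $(R/I)_{S_P}$.

By 2), the skew field $\Fract(R/I)$ is generated over $F$ by $q$-commuting units $t_1,\ldots,t_l$. Their commutation constants define an alternating pairing $\Z^l\times\Z^l\to\Gamma_0$. Since $\Gamma_0$ is torsionfree, the kernel of the pairing is a direct summand. After a monomial change of generators, it corresponds to $t_{r+1},\ldots,t_l$, and these generate a central subfield $F'\supset F$. The Laurent monomials in $t_1,\ldots,t_r$ are common eigenvectors of the $\Ad_{t_j}$ with distinct systems of eigenvalues. So they are linearly independent over $F'$, and their span is the required algebra. $\Box$

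\medskip
The same strata serve for almost all specializations of $C$, as in ([P2], Theorem 3.10).

\hd{Theorem 3.6.}
There is a nonzero $d\in C$ such that Theorem 3.4, 2) and Corollary 3.5, 2) hold for every completely prime ideal $I$ of $R$ with $d\notin I$. In particular, if $L\in\Spec(C)$ and $d\notin L$, then $\M$ divides the completely prime spectrum of $R/RL$ into locally closed subsets. If the image of $\Gamma_0$ in $C/(I\cap C)$ is torsionfree, then Corollary 3.5, 3) also holds for $I$, with $F$ replaced by $\Fract(C/(I\cap C))$.

\hd{Proof.}
For each of the $2^n$ final cells consider the finitely many primes minimal over the ideal generated by $Z$. From each of them that has nonzero intersection with $C$, choose a nonzero element of $C$. Let $d$ be the product of all chosen elements and of the elements $c$ from the proof of Theorem 3.4.

Let $I$ be completely prime with $d\notin I$. Then $I\in V(Z,Y)$ for one final cell, and $I$ contains a prime $Q$ minimal over the ideal generated by $Z$. Since $d\notin Q$, we have $Q\cap C=0$. Also $Q\cap Y=\emptyset$, so $Q\in X(Z,Y)$. Thus the cell defines an ideal $P\in\M$, and $P\subset Q\subset I$. The elements $cy$, $y\in Y$, are nonzero in the domain $R/I$, so $S_P\cap(I/P)=\emptyset$. The proof of uniqueness and the proof of Corollary 3.5 apply without change. $\Box$

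\hd{Remark.}
If $C/L$ is a field of characteristic zero and the image of $\Gamma$ in it is torsionfree, then every prime of $R/RL$ is completely prime, by Proposition 1.3. At roots of unity the restriction to completely prime ideals is needed; compare ([P3], Example 3.8).

\hd{Example 3.7.}
Let $C=\mathbb C[q^{\pm1}]$, and let $R$ be generated by $x_1,x_2$ and a central unit $x_3$ with
$$x_1x_2-qx_2x_1=x_3-1.$$
The first step splits the spectrum by $x_2$. The primes containing $x_2$ are then split by $x_1$. In the other cell, (3.1) reads
$$(\Ad_{x_2}-q^{-1})x_1=-q^{-1}(x_3-1)x_2^{-1}.$$
The right side has eigenvalue $1$, so $f_{x_2}(\xi)=\xi-1$ and $b=x_2x_1-x_1x_2$. The set $\M$ consists of the four ideals
$$0,\qquad(b),\qquad(x_2,\,x_3-1),\qquad(x_1,\,x_2,\,x_3-1),$$
with $Y=\{x_2,b\}$, $\{x_2\}$, $\{x_1\}$, $\emptyset$ respectively.

\begin{thebibliography}{MR}
\bibitem[AD]{AD} J.~Alev, F.~Dumas, Sur le corps des fractions de certaines alg\`ebres quantiques, J. Algebra 170 (1994), 229--265.
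\bibitem[C]{C} G.~Cauchon, Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques, J. Algebra 260 (2003), 476--518.
\bibitem[D]{D} J.~Dixmier, Enveloping Algebras, North-Holland, 1977.
\bibitem[G]{G} K.~R.~Goodearl, Prime spectra of quantized coordinate rings, Lecture Notes in Pure and Appl. Math. 210 (2000), 205--237.
\bibitem[GL]{GL} K.~R.~Goodearl, E.~S.~Letzter, Prime factor algebras of the coordinate ring of quantum matrices, Proc. Amer. Math. Soc. 121 (1994), 1017--1025.
\bibitem[Ha]{Ha} H.~Haynal, PI degree parity in $q$-skew polynomial rings, arXiv:0704.0846.
\bibitem[J]{J} D.~A.~Jordan, Skew derivations of quantum tori and quantum affine spaces, arXiv:2405.10848.
\bibitem[MR]{MR} J.~C.~McConnell, J.~C.~Robson, Noncommutative Noetherian Rings, Wiley, 1987.
\bibitem[P1]{P1} A.~N.~Panov, Fields of fractions of quantum solvable algebras, J. Algebra 236 (2001), 110--121; arXiv:math/9906060.
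\bibitem[P2]{P2} A.~N.~Panov, Stratification of prime spectrum of quantum solvable algebras, Comm. Algebra 29 (2001), 3801--3827; arXiv:math/0105131.
\bibitem[P3]{P3} A.~N.~Panov, Quantum solvable algebras. Ideals and representations at roots of 1, Transform. Groups 7 (2002), 379--402; arXiv:math/0105250.
\end{thebibliography}
\end{document}
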